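\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\Sigma}
\newcommand{\Hnum}{\#_\Sigma}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title[Split hyperplane sections in arbitrary degree]
{Split hyperplane sections\\ on smooth surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

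\begin{document}

\begin{abstract}
We count hyperplane sections that are unions of lines on smooth complete
intersection surfaces of arbitrary degree~$n$ in $\PP^3$ and $\PP^4$.
In $\PP^4$, their number is at most $n^2+O(n)$, and the leading term is attained
in every even degree. It comes from the sections of prism type, for which we
prove the sharp bound~$n^2$. In $\PP^3$, the maximal number is linear in~$n$: a
surface with $N$ lines has at most $2N/n+o(n)$ split sections, and the
coefficient~$2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Suppose that a hyperplane cuts a smooth complex surface~$X$ of degree~$n$ along
$n$ lines. Any other line on~$X$ meets precisely one of them. Hence, the valencies
of these $n$ lines in the \emph{Fano graph} $\Fn X$, i.e., the adjacency graph of
the lines on~$X$, determine the size of the whole graph. This observation
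underlies Segre's count~\cite{Segre} of lines on quartics. It led I.~Dolgachev
(see~\cite{DDK} and \cite[Problem~1.1]{Deg}) to ask how many such sections there
can be on a quartic in~$\PP^3$ and on a complete intersection of a quadric and a
cubic in~$\PP^4$.

Both surfaces are $K3$, and A.~Degtyarev~\cite{Deg} answered the question for all
smooth polarized $K3$-surfaces; see~\cite{Deg:real} for the real case. The maxima
are $72$ for quartics and $76$ for sextics. In the latter case, at most $36$ of
the sections are \emph{prisms}, i.e., lie in a pair of planes. The proofs rest on
the Torelli theorem and a computer aided enumeration of lattices.

If we keep the ambient space and raise the degree, the surfaces become of general
type and these tools are lost. Much less is known here, even about the lines
themselves. The maximal number of lines on a smooth surface of degree~$n$
in~$\PP^3$ lies between $3n^2$, given by the Fermat surface, and $11n^2-30n+18$,
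see~\cite{BR}. Surfaces with more than $3n^2$ lines are known in a few small
degrees only; see~\cite{YZ} for recent examples.

\begin{problem}\label{problem}
How many hyperplane sections can split into lines on
\begin{enumerate}
\item\label{i.P3} a smooth surface of degree~$n$ in $\PP^3$?
\item\label{i.P4} a smooth complete intersection surface of degree~$n$ in $\PP^4$?
\end{enumerate}
\end{problem}

Dolgachev's questions are the cases $n=4$ and $n=6$, respectively. As
in~\cite{Deg}, we call a split hyperplane section an \emph{$h$-fragment} and
denote the number of $h$-fragments by $\Hnum(X)$. An $h$-fragment of a surface
lying on a quadric $Q\subset\PP^4$ is a \emph{prism} if its hyperplane cuts~$Q$
along two planes.

Our principal result solves part~\eqref{i.P4} of the problem up to a linear term.

\begin{theorem}[see \S\ref{s.proof}]\label{th.P4}
There is an absolute constant~$C$ with the following property. Let
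$X\subset\PP^4$ be a smooth nondegenerate complete intersection surface of degree
$n\ge6$.
\begin{enumerate}
\item\label{P4.other}
If $X$ does not lie on a quadric cone, then $\Hnum(X)\le Cn$.
\item\label{P4.cone}
If $X$ lies on a quadric cone, then it has at most $n^2$ prisms and at most $Cn$
other $h$-fragments.
\end{enumerate}
For each even $n\ge6$, there is such a surface with exactly $n^2$ prisms and
$\Hnum(X)\ge n^2+2n$. If $n\equiv2\bmod4$, there is one with
$\Hnum(X)\ge(n+1)^2$.
\end{theorem}

Thus, the number $36$ found in~\cite{Deg} is the first term of the sequence of
sharp bounds~$n^2$. In $\PP^3$, the growth is slower.

\begin{theorem}[see \S\ref{S.P3}]\label{th.P3}
Let $X\subset\PP^3$ be a smooth surface of degree $n\ge4$. Then
\begin{equation}\label{eq.P3.effective}
\Hnum(X)\le\frac{3(n-2)}{n(n-3)}\,|\Fn X|<33n.
\end{equation}
Furthermore, as $n\to\infty$, one has, uniformly in~$X$,
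\begin{equation}\label{eq.P3.asymptotic}
\Hnum(X)\le\frac2n\,|\Fn X|+o(n)\le22n+o(n).
\end{equation}
The Fermat surface has $3n^2$ lines and at least $6n$ $h$-fragments, so that the
coefficient~$2$ in~\eqref{eq.P3.asymptotic} cannot be lowered.
\end{theorem}

These statements fall short of a complete solution of Problem~\ref{problem} in two
respects. In~$\PP^4$, we do not find the linear term. In~$\PP^3$, we find the
order of growth and the sharp ratio to the number of lines, but the leading
coefficient is only placed between $6$ and~$22$. By~\eqref{eq.P3.asymptotic}, it
would equal~$6$ if the Fermat surfaces were shown to maximize the number of lines
asymptotically.

The proofs use no computer. In \S\ref{S.split}, we prove a counting lemma which
disposes of the ``generic'' $h$-fragments in~$\PP^4$. Surfaces in~$\PP^3$ are
treated in \S\ref{S.P3}, by means of the Hodge index theorem with matrix
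coefficients and the Ruzsa--Szemer\'edi theorem. The sharp bound on prisms is
proved in \S\ref{S.cone}, where we write down equations of low degree detecting
the plane curves that split into lines. The remaining complete intersections are
dealt with in \S\ref{S.higher}. The sources of the methods are indicated where
they are used.

\section{Split hyperplane sections}\label{S.split}

We start with the numerical facts (see \S\ref{s.prelim}) and the shape of the
$h$-fragments (see \S\ref{s.fragments}). Then we prove the counting lemma (see
\S\ref{s.forks}) and reduce Theorem~\ref{th.P4} to two special cases (see
\S\ref{s.proof}).

\subsection{Preliminaries}\label{s.prelim}

\begin{convention}\label{conv}
All varieties are over~$\C$. The surface $X$ is smooth, and it is either
\begin{itemize}
\item a surface of degree $n\ge3$ in~$\PP^3$, and then we let $w:=n-1$, or
\item a complete intersection $V\cap V'\subset\PP^4$, where $d:=\deg V$ and
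$e:=\deg V'$ satisfy $2\le d\le e$ and $e\ge3$; then $n=de$ and we let
$w:=d+e-2$.
\end{itemize}
The hyperplane class is denoted by~$h$. For a line $\ell\subset X$, we denote by
$\val\ell$ the number of other lines that meet~$\ell$, and by $\mult\ell$ the
number of $h$-fragments that contain~$\ell$.
\end{convention}

By adjunction, $K_X=(w-3)h$ and $\ell^2=1-w<0$ for each line~$\ell$. In
particular, $X$ is not covered by lines. In the second case, the threefold~$V$ is
smooth along its ample divisor~$X$; hence, $V$ has finitely many singular points.

Every hyperplane section of~$X$ is reduced. Indeed, the equation of a hyperplane
tangent to~$X$ along a curve~$B$ would give a nonzero section of
$N_X^*(1)|_B$, which is a sum of line bundles of negative degree. Therefore, an
$h$-fragment $\HH$ consists of $n$ distinct lines. Intersecting the relation
$h=\sum_{\ell\in\HH}\ell$ with a line, we see that each line of~$\HH$ meets
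exactly $w$ other lines of~$\HH$, whereas each line not in~$\HH$ meets exactly
one. Hence,
\begin{equation}\label{eq.val}
\sum_{\ell\in\HH}\val\ell=nw+|\Fn X|-n.
\end{equation}

The next bound is due to Salmon and Clebsch for surfaces in~$\PP^3$. Their
argument applies in~$\PP^4$ as well.

\begin{lemma}\label{lem.lines}
One has $|\Fn X|\le(11w-13)n$.
\end{lemma}

\begin{proof}
Let $\varphi\colon X\to\PP^3$ be the inclusion or a generic projection. It is
birational onto its image, takes lines to lines, and is an immersion off a finite
set. There, its normal bundle is $\mathcal N=K_X+4h$.

At a point where $\varphi$ is an immersion, write the branch of the image as a
graph over its tangent plane, and let $g_2$, $g_3$ be the quadratic and cubic
Taylor terms. They are binary forms on the tangent plane with values
in~$\mathcal N$; the form $g_3$ is well defined modulo multiples of~$g_2$. Their
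resultant is a section of
\[
6K_X+5\mathcal N=(11w-13)h,
\]
and it extends over the finite set removed. This section vanishes on every line
$\ell\subset X$. By the Monge--Salmon--Cayley theorem (see~\cite{Kollar}), it
vanishes identically only if $\varphi(X)$ is covered by lines. Then $X$ would be
covered by lines too, which is not the case.
\end{proof}

\subsection{The shape of $h$-fragments}\label{s.fragments}
If $X\subset\PP^3$, each $h$-fragment is a complete graph $K(n)$. Let $d=2$, so
that $V$ is the only quadric containing~$X$. Since its singularities are isolated,
$V$ has rank~$5$ or~$4$. In the latter case, $V$ is a cone whose vertex is not
on~$X$. The hyperplane of an $h$-fragment cuts $V$ along a quadric surface of rank
at least~$2$, and there are three possibilities.
\begin{itemize}
\item If the rank is~$4$, the section has bidegree $(e,e)$ and its graph is
$K(e,e)$.
\item Rank~$3$ does not occur. All $2e$ lines would pass through one point of~$X$
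and, hence, lie in the tangent plane, whereas an irreducible quadric surface has
at most two lines in a plane.
\item If the rank is~$2$, the section is a prism. Its graph consists of two copies
of $K(e)$ joined by a perfect matching.
\end{itemize}
Since a smooth quadric threefold contains no planes, prisms exist on cones only.
We do not need a description of the $h$-fragments for $d\ge3$.

\subsection{Intersections of $h$-fragments}\label{s.forks}
Let $X\subset\PP^4$. A \emph{fork} with \emph{handle}~$\ell$ is an ordered triple
$(\ell,\ell',\ell'')$ of lines on~$X$ such that $\ell'$ and $\ell''$ meet~$\ell$
and the three lines are not coplanar. A fork spans a hyperplane. Hence, two
distinct $h$-fragments have no common fork.

\begin{lemma}\label{lem.forks}
Let $\mu>0$, and let $\fS$ be a set of $h$-fragments. Assume that each
$\HH\in\fS$ has at least $2n/3$ lines each of which is the handle of at least
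$\mu$ forks contained in~$\HH$. Then $|\fS|\le C_0w^3/\mu$, where
$C_0:=33\cdot36^2$.
\end{lemma}

\begin{proof}
Call a line~$\ell$ \emph{light} if $\val\ell\le36w$. By~\eqref{eq.val} and
Lemma~\ref{lem.lines}, the valencies of the lines of an $h$-fragment add up to
less than $12wn$. Hence, at most $n/3$ of these lines are not light, and each
$\HH\in\fS$ contains at least $\mu n/3$ forks with a light handle. The total
number of such forks on~$X$ is at most $11wn\cdot(36w)^2$.
\end{proof}

To apply the lemma, fix a line $\ell\in\HH$ and divide its $w$ neighbors in~$\HH$
into classes according to the plane that they span with~$\ell$. If each class has
at most $k$ elements, then $\ell$ is the handle of at least $w(w-k)$ forks
in~$\HH$. Any plane contains at most $e$ lines of~$X$, and a plane not lying
in~$V$ contains at most~$d$. Thus, the number of forks in~$\HH$ with
handle~$\ell$ is at least
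\begin{equation}\label{eq.forks}
\begin{aligned}
w(d-1)&\quad\text{in all cases},\\
w(e-1)&\quad\text{if $\ell$ lies in no plane contained in $V\cap\langle\HH\rangle$}.
\end{aligned}
\end{equation}
Here, $\langle\HH\rangle$ is the hyperplane of~$\HH$. We say that $\HH$ is
\emph{special} if $V\cap\langle\HH\rangle$ contains at least two planes. For
$d=2$, the special $h$-fragments are the prisms.

\begin{proposition}\label{prop.generic}
At most $2C_0n$ $h$-fragments of~$X$ are not special.
\end{proposition}

\begin{proof}
Let $\HH$ be such an $h$-fragment. If $d=2$, the surface
$V\cap\langle\HH\rangle$ contains no plane. If $d\ge3$, it contains at most one,
and this plane carries at most $e\le n/3$ lines. By~\eqref{eq.forks},
Lemma~\ref{lem.forks} applies with $\mu=w(e-1)\ge w^2/2$. It gives us the bound
$2C_0w\le2C_0n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.P4}}\label{s.proof}
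In view of Proposition~\ref{prop.generic}, it remains to count the special
$h$-fragments. There are none if $V$ is a smooth quadric. If $V$ is a quadric
cone, there are at most~$n^2$, see Corollary~\ref{cor.prisms}. If $d\ge3$, their
number is at most a constant multiple of~$n$, see Proposition~\ref{prop.higher}.
The surfaces with many $h$-fragments are constructed in
Examples~\ref{ex.cyclic} and~\ref{ex.Dickson}.
\qed

\section{Surfaces in $\PP^3$}\label{S.P3}

In this section, $X\subset\PP^3$ has degree $n\ge4$, and we prove
Theorem~\ref{th.P3}. The second inequalities in~\eqref{eq.P3.effective}
and~\eqref{eq.P3.asymptotic} follow from the bound $|\Fn X|\le n(11n-24)$ given by
Lemma~\ref{lem.lines}.

\subsection{The effective bound}\label{s.effective}
A single line may belong to many $h$-fragments, and we bound the multiplicities on
average only. To this end, we regard lines as $2$-dimensional subspaces of~$\C^4$
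and choose a Hermitian metric adapted to the configuration. Such balanced metrics
are used in a similar way by de Borbon and Panov~\cite{BP} in the study of
hyperplane arrangements.

We need the following standard consequence of Mumford's criterion of
semistability \cite[Proposition~4.3]{GIT} and the Kempf--Ness theorem~\cite{KN};
see also~\cite{Hu}.

\begin{lemma}\label{lem.KN}
Let $\Gamma$ be a set of $N$ subspaces of dimension~$2$ in~$\C^4$ such that
\begin{equation}\label{eq.semistable}
\sum_{\ell\in\Gamma}\dim(\ell\cap U)\le\frac N2\dim U
\end{equation}
for each subspace $U\subset\C^4$. Then, for any $\epsilon>0$, there is a Hermitian
metric on~$\C^4$ such that the orthogonal projectors $P_\ell$ onto the subspaces
$\ell\in\Gamma$ satisfy
\[
\Bigl\|\sum_{\ell\in\Gamma}\bigl(P_\ell-\tfrac12I\bigr)\Bigr\|^2<\epsilon,
\qquad\text{where }\|A\|^2:=\tr A^2.
\]
\end{lemma}

\begin{proof}[Proof of~\eqref{eq.P3.effective}]
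Let $m:=\Hnum(X)$, let $\Gamma\subset\Fn X$ be the union of all $h$-fragments, and
let $N:=|\Gamma|$. We will show that
\begin{equation}\label{eq.goal}
mn(n-3)\le3(n-2)N.
\end{equation}
Two $h$-fragments have at most one common line. Therefore, if $m\le2$ or all
$h$-fragments contain the same line, then $N\ge m(n-1)$ and \eqref{eq.goal} is
obvious.

Otherwise, $N\ge3n-3\ge2n$, and we assert that \eqref{eq.semistable} holds. At
most $n$ lines lie in a plane. Since concurrent lines lie in the tangent plane, at
most $n$ lines pass through a point. This takes care of the cases $\dim U=3$
and~$1$. If $\dim U=2$, the inequality can fail only if $U\in\Gamma$ and $U$ meets
all other lines of~$\Gamma$. However, $U$ is not contained in some $h$-fragment,
and it is skew to $n-1$ of its lines.

Choose a metric as in Lemma~\ref{lem.KN}. The operators
$A_\ell:=P_\ell-\frac12I$ are unit vectors in the Euclidean space of Hermitian
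operators, with the inner product $\langle A,B\rangle:=\tr AB$. By the Hodge index
theorem, for any real numbers~$x_\ell$,
\[
\Bigl(\sum x_\ell\,\ell\Bigr)^2\le\frac1n\Bigl(\sum x_\ell\Bigr)^2.
\]
Apply this to each coordinate of the vectors~$A_\ell$ in an orthonormal basis and
add up the results. Since $\ell^2=2-n$, we obtain
\begin{equation}\label{eq.Hodge}
\sum_{\ell\cdot\ell'=1}\langle A_\ell,A_{\ell'}\rangle\le(n-2)N+\frac\epsilon n,
\end{equation}
the sum running over the ordered pairs of distinct intersecting lines in~$\Gamma$.

Let $\ell,\ell'$ be such a pair, $W:=\ell+\ell'$, and let $u,u'\in W$ be unit
vectors orthogonal to $\ell$, $\ell'$, respectively. Then $\dim W=3$,
$P_\ell=P_W-uu^*$, and $P_{\ell'}=P_W-u'u'^*$. Hence,
\[
\langle A_\ell,A_{\ell'}\rangle=\tr(P_\ell P_{\ell'})-1=|u^*u'|^2\ge0.
\]
Now let $u_1,\dots,u_n\in W$ be the unit normals of the lines of an $h$-fragment.
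The Hermitian operator $S:=\sum u_iu_i^*$ on~$W$ has trace~$n$, so that
$\tr S^2\ge n^2/3$ (the Welch bound). Therefore, this $h$-fragment contributes
\[
\sum_{i\ne j}|u_i^*u_j|^2=\tr S^2-n\ge\frac{n(n-3)}3
\]
to the left hand side of~\eqref{eq.Hodge}. Distinct $h$-fragments contribute
disjoint sets of pairs, and the remaining terms are nonnegative. Letting
$\epsilon\to0$, we arrive at~\eqref{eq.goal}.
\end{proof}

\begin{remark}
For $n=4$, inequality~\eqref{eq.P3.effective} reads
$\Hnum(X)\le\frac32|\Fn X|$. In \cite[\S\,3]{Deg}, the same bound is deduced from
the structure of the elliptic pencil defined by a line.
\end{remark}

\subsection{The asymptotic bound}\label{s.asymptotic}
We use the theorem of Ruzsa and Szemer\'edi~\cite{RS}: \emph{a graph with $m$
vertices in which every edge lies in exactly one triangle has $o(m^2)$ edges}.
For earlier applications of this circle of ideas to arrangements,
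see~\cite{Solymosi}.

\begin{proof}[Proof of~\eqref{eq.P3.asymptotic}]
Construct a graph whose vertices are the planes of the $h$-fragments. For each
line~$\ell$, choose $\lfloor\frac13\mult\ell\rfloor$ pairwise disjoint triples
among the planes containing~$\ell$, and make each triple a triangle of the graph.
Let $T$ be the total number of these triangles. They are edge disjoint, as two
planes have a single common line.

There are no other triangles in the graph. Indeed, consider three pairwise
adjacent planes. If they have a common line~$\ell$, all three edges come from the
disjoint triples chosen for~$\ell$; hence, they come from one triple. Otherwise,
the three pairwise intersections are concurrent non-coplanar lines on~$X$,
contradicting the smoothness of~$X$.

By~\eqref{eq.P3.effective}, the graph has fewer than $33n$ vertices, and we
conclude that $T=o(n^2)$. Since $r\le2+3\lfloor r/3\rfloor$ for any integer~$r$,
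we have
\[
n\,\Hnum(X)=\sum_{\ell\in\Fn X}\mult\ell\le2|\Fn X|+3T=2|\Fn X|+o(n^2).
\qedhere
\]
\end{proof}

Finally, it is well known that the Fermat surface $x_0^n+\dots+x_3^n=0$ has
exactly $3n^2$ lines. Each of the $6n$ planes $x_i=\zeta x_j$, where $i<j$ and
$\zeta^n=-1$, cuts it along $n$ concurrent lines. This completes the proof of
Theorem~\ref{th.P3}.
\qed

\begin{remark}
The error term in~\eqref{eq.P3.asymptotic} cannot be dropped in all degrees:
Schur's quartic has $64$ lines and $72$ $h$-fragments, see~\cite{Deg}.
\end{remark}

\section{Surfaces on the quadric cone ($d=2$)}\label{S.cone}

Write the cone as
\[
V=\{x_{00}x_{11}=x_{01}x_{10}\}\subset\PP^4,\qquad x_{ij}=s_it_j,
\]
and denote the fifth coordinate by~$z$. The planes in~$V$ form two pencils,
$\Pi_s$ and~$\Pi'_t$, parametrized by $s=(s_0:s_1)$ and $t=(t_0:t_1)$. Each of
them cuts $X$ along a curve of degree~$e$, and we call the plane \emph{split} if
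this curve is a union of lines. Let $a$ and~$b$ be the numbers of split planes in
the two pencils. The hyperplane sections of~$V$ that consist of two planes are
precisely the unions $\Pi_s\cup\Pi'_t$. Hence,
\begin{equation}\label{eq.ab}
\text{the number of prisms equals $ab$}.
\end{equation}

\subsection{Split planes}\label{s.planes}
The following bound is the key step in the proof of Theorem~\ref{th.P4}.

\begin{theorem}\label{th.2e}
One has $a\le2e$ and $b\le2e$.
\end{theorem}

\begin{proof}
By symmetry, it suffices to bound~$a$. This number is finite by
Lemma~\ref{lem.lines}. Therefore, we can choose affine coordinates $s$, $t$ so
that the plane $\Pi_\infty$ is not split. Since the vertex of the cone is not
on~$X$, the equation of~$X$ can be written as
\[
f(z):=\sum_{k=0}^eA_k(s,t)\,z^{e-k}=0,\qquad A_0=1,\quad
\deg_sA_k\le k,\quad\deg_tA_k\le k.
\]
Let $z_1,\dots,z_e$ be the roots of~$f$. As $X$ is reduced, they are pairwise
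distinct for generic $(s,t)$. The plane $\Pi_s$ is split if and only if, for this
value of~$s$, all roots are affine linear functions of~$t$.

By Newton's formulas, the power sum $p_m:=\sum_iz_i^m$ is a polynomial in $s$,
$t$, and $\deg_sp_m\le m$. Using dots for the derivatives in~$t$, define
\[
\Psi_j(s,t):=\sum_{k=0}^e\frac{A_k\,\ddot p_{m(k)}}{m(k)\,(m(k)-1)},\qquad
m(k):=e-k+j+2,\quad j=0,\dots,e-2.
\]
These are polynomials, and
\begin{equation}\label{eq.degree}
\deg_s\Psi_j\le e+j+2\le2e.
\end{equation}
Fix a value of~$s$. Wherever the roots are holomorphic functions of~$t$, we have
\[
\frac{\ddot p_m}{m(m-1)}
=\sum_{i=1}^e\Bigl(z_i^{m-2}\dot z_i^2+\frac{z_i^{m-1}}{m-1}\,\ddot z_i\Bigr).
\]
Substitute this into the definition of~$\Psi_j$. The coefficient of $\dot z_i^2$
is $z_i^jf(z_i)=0$, and we are left with
\begin{equation}\label{eq.Psi}
\Psi_j=\sum_{i=1}^eG_j(z_i)\,\ddot z_i,\qquad
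\text{where }G_j(z):=\int_0^zu^jf(u)\,du.
\end{equation}
In particular, $\Psi_j(s,t)=0$ for all~$t$ whenever the plane $\Pi_s$ is split.

Assume that $a>2e$. Then, by~\eqref{eq.degree}, all polynomials $\Psi_j$ vanish
identically. Besides, $\sum_i\ddot z_i=-\ddot A_1=0$. Thus, at any point $(s,t)$
where the roots are distinct,
\begin{equation}\label{eq.system}
\sum_{i=1}^eG(z_i)\,\ddot z_i=0\qquad
\text{for all $G\in\mathcal G:=\operatorname{span}(1,G_0,\dots,G_{e-2})$}.
\end{equation}
The space $\mathcal G\subset\C[z]$ has dimension~$e$. Each $G\in\mathcal G$ has
degree at most $2e-1$, and its derivative $dG/dz$ is divisible by~$f$. If such a
polynomial vanishes at all roots~$z_i$, it has a multiple zero at each of them;
hence, it is divisible by~$f^2$ and must be zero. It follows that the evaluation
map
\[
\mathcal G\to\C^e,\qquad G\mapsto(G(z_1),\dots,G(z_e)),
\]
is an isomorphism, and \eqref{eq.system} implies that
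$\ddot z_1=\dots=\ddot z_e=0$. This holds on an open set of pairs $(s,t)$, so that
infinitely many planes $\Pi_s$ are split. This is a contradiction.
\end{proof}

Combining Theorem~\ref{th.2e} and~\eqref{eq.ab}, we obtain the desired bound.

\begin{corollary}\label{cor.prisms}
The number of prisms is at most $4e^2=n^2$. \qed
\end{corollary}

\begin{remark}
The identity $\sum_i\ddot z_i=0$ is the classical Reiss relation. Equations
characterizing products of linear forms go back to Brill, see
\cite[Chapter~4]{GKZ}. For monic forms, they are relations among multisymmetric
polynomials, see~\cite{Domokos}. What matters here is that the particular
equations $\Psi_j=0$ suffice and have weight at most~$2e$. The examples below show
that this weight cannot be lowered.
\end{remark}

\subsection{Extremal configurations}\label{s.examples}

\begin{example}\label{ex.cyclic}
Let $(\alpha_{ij})$ be a $(2\times2)$-matrix with nonzero entries and determinant
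$\delta\ne0$. Cut $X$ on~$V$ by the equation
\[
z^e+\sum_{i,j}\alpha_{ij}x_{ij}^e=0.
\]
This is a cyclic covering of $\PP^1\times\PP^1$ ramified over the smooth curve
$\sum\alpha_{ij}s_i^et_j^e=0$; hence, $X$ is smooth. Its section by~$\Pi_s$ is
\[
z^e+(\alpha_{00}s_0^e+\alpha_{10}s_1^e)\,t_0^e
   +(\alpha_{01}s_0^e+\alpha_{11}s_1^e)\,t_1^e=0.
\]
It splits whenever one of the two coefficients vanishes, which happens for $2e$
distinct values of~$s$. The same holds for~$t$. Thus, $a=b=2e$ and there are $n^2$
prisms.

Next, restrict the equation to a hyperplane $z=\zeta x_{00}$ with
$\zeta^e=-\delta/\alpha_{11}$. This replaces $\alpha_{00}$ with
$\alpha_{00}+\zeta^e$, and the new matrix has rank~$1$. Hence, the equation
becomes a product of a form in~$s$ and a form in~$t$, and the section is an
$h$-fragment of type $K(e,e)$. Each of the four coordinates $x_{ij}$ gives us $e$
such hyperplanes. Altogether, $\Hnum(X)\ge4e^2+4e=n^2+2n$.

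For $e=3$, these are $36$ prisms and $12$ copies of $K(3,3)$. This pair of counts
appears among the largest ones in \cite[\S\,4]{Deg}.
\end{example}

\begin{example}\label{ex.Dickson}
Assume that $e$ is odd, and let $D$ be the Dickson polynomial, defined by
$D(u+v,uv)=u^e+v^e$. Put
\[
q:=x_{00}x_{11}=x_{01}x_{10},\qquad
\phi:=s_0^e+s_1^e,\qquad\psi:=t_0^e+t_1^e,
\]
and cut $X$ on~$V$ by the equation
\[
D(z,q)+\lambda\phi\psi=0,\qquad\text{$\lambda\in\C$ generic}.
\]
By Bertini's theorem, the singular points of~$X$ are in the base locus
$D=\phi\psi=0$. At a base point with $q\ne0$, the polynomial $D(z,q)$ has simple
roots in~$z$. At a base point with $q=0$, we have $z=0$ and $dD=0$, whereas
exactly one of $\phi$, $\psi$ vanishes, so that $d(\phi\psi)\ne0$. Thus, $X$ is
smooth.

The identity
\[
\prod_{\zeta^e=1}(z-\zeta ut_0-\zeta^{-1}vt_1)=D(z,uvt_0t_1)-u^et_0^e-v^et_1^e
\]
shows that $\Pi_s$ is split if $\lambda^2\phi^2=(s_0s_1)^e$: take
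$u^e=-\lambda\phi$ and $v=s_0s_1/u$. This equation has $2e$ distinct roots, and
again $a=b=2e$.

On the hyperplane $z=ux_{00}+u^{-1}x_{11}$, we have
$D=u^ex_{00}^e+u^{-e}x_{11}^e$. As in Example~\ref{ex.cyclic}, the section splits
if $(\lambda+u^e)(\lambda+u^{-e})=\lambda^2$, and this equation has $2e$
solutions. The hyperplanes $z=ux_{01}+u^{-1}x_{10}$ give us $2e$ more
$h$-fragments. Finally, $D(0,q)=0$ since $e$ is odd, so that the section $z=0$
also splits. Hence, $\Hnum(X)\ge4e^2+4e+1=(n+1)^2$.
\end{example}

\begin{problem}
Is it true that $\Hnum(X)\le(n+1)^2$ for all sufficiently large~$n$? This fails
for $n=6$, where the maximum is~$76$.
\end{problem}

\section{Higher degrees ($d\ge3$)}\label{S.higher}

If $d\ge3$, the special $h$-fragments admit two estimates. One is efficient when
$d$ is close to~$e$, and the other one when $d$ is small. Their geometric mean is
linear in~$n$.

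\begin{proposition}\label{prop.higher}
If $d\ge3$, the number of special $h$-fragments is at most $20\sqrt{C_0}\,n$.
\end{proposition}

\begin{proof}
Denote this number by~$m$. By the first line of~\eqref{eq.forks},
Lemma~\ref{lem.forks} applies with $\mu=w(d-1)$. Since $w\le2e$ and
$d-1\ge2d/3$, we obtain
\begin{equation}\label{eq.first}
m\le\frac{C_0w^2}{d-1}\le\frac{6C_0e^2}d.
\end{equation}

For each special $h$-fragment~$\HH$, pick two planes in $V\cap\langle\HH\rangle$.
They span $\langle\HH\rangle$ and intersect in a line. Since $V$ has isolated
singularities, its section by a generic hyperplane is a smooth surface
$Y\subset\PP^3$ of degree~$d$. The finitely many planes that we have picked cut
pairwise distinct lines on~$Y$. Thus, $m$ does not exceed the number~$m'$ of
unordered pairs of intersecting lines on~$Y$.

By Lemma~\ref{lem.lines}, the surface $Y$ has $N\le11d^2$ lines. The Hodge index
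theorem, applied to their sum, reads $2m'-(d-2)N\le N^2/d$. Hence,
\begin{equation}\label{eq.second}
m\le m'\le\tfrac12(121d^3+11d^3)=66d^3.
\end{equation}
Multiplying \eqref{eq.first} and~\eqref{eq.second}, we get
$m^2\le396\,C_0d^2e^2<400\,C_0n^2$.
\end{proof}

\end{document}
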